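\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{{\mathbf R}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Sticky particles in the Kraichnan model]{Sticky particles in the Kraichnan model in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaw\c{e}dzki and Horvai found that two particles in the compressible Kraichnan model become sticky when viscosity and molecular diffusivity vanish in a suitable balance. They left open the behaviour of $N$ particles. We prove, for their model in dimensions two and three, that the $N$ point motions converge, and we identify the limit. We also show that the limit is not determined by the two point motion: it depends on the shape of the viscous cutoff.
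\end{abstract}

\maketitle

\section{Introduction}

In the Kraichnan model of turbulence, particles are carried by a Gaussian velocity field that is white in time and only H\"older continuous in space. For an intermediate range of compressibility the distance between two particles is a diffusion for which $0$ is a regular boundary point, so the velocity field alone does not determine what the particles do after they meet. E and Vanden-Eijnden \cite{ev} observed that viscosity selects coalescence whereas molecular diffusivity selects reflection. Le Jan and Raimond \cite{lr1,lr2} constructed the two corresponding flows; see \cite{dgp} for recent work on the reflecting one. Gaw\c{e}dzki and Horvai \cite{gh} removed both regularizations together and found that, for a finely tuned Prandtl number, the inter-particle distance becomes sticky at $0$. They left the corresponding $N$ particle processes as an open problem.

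Warren \cite{w} solved this problem for a simplified model on the line, in which the limiting particles are independent Brownian motions while they are apart. His limit is one of the families of sticky Brownian motions of Howitt and Warren \cite{hw}, whose flows are studied in \cite{sss}. Up to a common factor, the rates at which its clusters split are given by a Gaussian integral that does not depend on how viscosity is modelled. The proof uses the ordering of the line and the independence of distinct clusters.

Here we treat the model of Gaw\c{e}dzki and Horvai itself, where neither is available. Fix a dimension $d\in\{2,3\}$, a roughness exponent $\xi\in(0,2)$ and a compressibility $\wp\le 1$ in the intermediate range
\begin{equation}\label{range}
\frac12+\frac{d-2}{2\xi}<\wp<\frac{d}{\xi^2}.
\end{equation}
This range is empty in higher dimensions. Put
\[
\lambda=2-\frac{d+\xi}{1+\xi\wp},\qquad p=2-\frac{d+2}{1+2\wp},\qquad b=\frac{\lambda}{2-\xi}.
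\]
Then $0<\lambda<p<1$ and $0<b<1$. A \emph{cutoff} is a smooth function $f:[0,\infty)\to(0,\infty)$ with $f(0)=1$ and $f'(0)=0$ that decays faster than any power. (In \cite{gh} it is also taken to be decreasing.) With $\hat k=k/|k|$, the structure function at viscous scale $\ell\ge0$ is
\[
D_\ell(x)=\int_{\R^d}(1-\cos k\cdot x)\,\Pi(k)\frac{f(\ell|k|)}{|k|^{d+\xi}}\,dk,\qquad
\Pi(k)=\frac{1-\wp}{d-1}(I-\hat k\hat k^T)+\wp\,\hat k\hat k^T .
\]
For $\ell>0$ let $W$ be the centred Gaussian field with covariance $(s\wedge t)\{D_\ell(x)+D_\ell(y)-D_\ell(x-y)\}$. It is smooth in space and vanishes at $x=0$. Particles with molecular diffusivity $\kappa\ge0$ solve
\[
dX_i(t)=W(dt,X_i(t))+\sqrt{2\kappa}\,dB_i(t),
\]
where the $B_i$ are independent Brownian motions. As in \cite{gh} there is no large scale cutoff, so only relative positions are meaningful. The $N$ point motion is thus a diffusion on $E_N$, the quotient of $(\R^d)^N$ by translations, with generator
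\begin{equation}\label{gen}
-\frac12\sum_{i,j}\sum_{a,a'}D_\ell^{aa'}(x_i-x_j)\frac{\partial^2}{\partial x_i^a\partial x_j^{a'}}+\kappa\sum_i\nabla_i^2 .
\end{equation}
The rescaled process $\ell^{-1}X(\ell^{2-\xi}t)$ is the motion with viscous scale $1$ and diffusivity $\epsilon^2/2$, where
\[
\epsilon^2=2\kappa\ell^{-\xi}.
\]
We call the motion with $\ell=1$ and $\kappa=0$ the \emph{viscous motion}.

Consider first two particles. Let $D_L(r)$ and $D_T(r)$ be the longitudinal and transverse eigenvalues of $D_1(z)$ for $|z|=r$. In the rescaled units the inter-particle distance has generator
\begin{equation}\label{radial}
(D_L+\epsilon^2)\frac{d^2}{dr^2}+\frac{d-1}{r}(D_T+\epsilon^2)\frac{d}{dr}.
\end{equation}
The eigenvalues of $D_0$ are multiples of $r^\xi$ with $(d-1)D_T/D_L=1-\lambda$, see \cite[(17), (18)]{gh}, and $D_1-D_0$ is bounded. Near the origin $D_L=c_0r^2+O(r^4)$ and $(d-1)D_T=(1-p)c_0r^2+O(r^4)$ for some $c_0>0$. So for $\epsilon=0$ there is an increasing, concave scale function $S$ with
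\[
S(r)\sim c_1r^p\ \text{ as } r\to0,\qquad S(r)\sim r^\lambda\ \text{ as } r\to\infty .
\]
It satisfies $r^2|S''|+rS'\le CS$. The speed density $m=1/(D_LS')$ is comparable to $r^{-1-p}$ for $r\le1$ and to $r^{1-\xi-\lambda}$ for $r\ge1$. With ${\rm B}$ denoting the Beta function, put
\[
\chi=\frac{2p\,c_1c_0^{1-p/2}}{{\rm B}(d/2,p/2)}.
\]

Now let $\pi=\{I,J\}$ be an unordered pair of disjoint non-empty sets of labels, and let $e$ be a unit vector. Using the viscous motion, define
\begin{equation}\label{mu}
\mu_\pi(x)=\lim_{t\to\infty}\E_x\Bigl[\min_{i\in I,\,j\in J}S\bigl(|X_i(t)-X_j(t)|\bigr)\Bigr],\qquad
c_\pi(u)=\lim_{r\downarrow0}\frac{\mu_\pi(rue)}{S(r)} .
\end{equation}
Here $u$ is a vector of real numbers and $rue$ is the collinear configuration $(ru_ie)_i$. We shall see that both limits exist.

\begin{theorem}\label{main}
Suppose that $\ell\to0$, and that $\kappa=\kappa(\ell)$ satisfies
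\begin{equation}\label{tune}
\chi\,\epsilon^p\,\ell^{\lambda+\xi-2}\to\theta\in[0,\infty).
\end{equation}
Then, for every $N$ and any convergent starting points, the $N$ point motions converge in law to the family of sticky particles with parameters
\begin{equation}\label{rates}
\theta(k:l)=\theta\,\frac{\E[c_\pi(g_1,\dots,g_{k+l})]}{\E[|g_1-g_2|^p]}.
\end{equation}
Here $\pi$ divides $\{1,\dots,k+l\}$ into sets of sizes $k$ and $l$, and the $g_i$ are independent standard Gaussian variables.
\end{theorem}

Condition \eqref{tune} with $\theta>0$ is the fine tuning of \cite{gh}, and their amount of ``glue'' is proportional to $1/\theta$. We do not consider the reflecting case $\theta=\infty$.

On the line one would have $p=1$, with $c_\pi(u)$ the width of the gap separating $I$ from $J$. Then \eqref{rates} is Warren's formula, and $\theta$ determines all the rates. Our second result is that this fails in dimensions two and three.

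\begin{theorem}\label{nonuni}
Fix $d$, $\xi$, $\wp$ and $\theta>0$. For every cutoff $f$ there is another cutoff $\tilde f$ such that the two limits in Theorem \ref{main} have the same two and three point motions, but different $N$ point motions for some $N$. Moreover, given $\wp$ and a decreasing $f$, we can take $\tilde f$ decreasing whenever $\xi$ is sufficiently close to the lower end $(d-2)/(2\wp-1)$ of its range.
\end{theorem}

So the inviscid limit retains information about the viscous scale which cannot be seen by observing two, or even three, particles.

It remains to say what a family of sticky particles is. We use a martingale problem in the spirit of \cite{hw}, but with different test functions. The \emph{coalescing motion} is the process with generator \eqref{gen}, for $\ell=\kappa=0$, in which particles that meet stay together (Lemma \ref{coal}). Let $P_t$ be its semigroup and $\mathcal R_\alpha$ its resolvent.

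Each $x\in E_N$ partitions the labels into \emph{clusters} of coinciding particles. A \emph{cell} is the set of all points with a given partition. Let $\mathcal C$ be the Banach space of bounded functions on $E_N$ whose restriction to each cell is continuous, and let $\mathcal D=\mathcal R_\alpha\mathcal C$. By the resolvent equation $\mathcal D$ does not depend on $\alpha>0$. The coalescing motion stays in its initial cell for a positive time. Hence, for $G=\mathcal R_\alpha F\in\mathcal D$,
\begin{equation}\label{A0}
\mathcal A^0G:=\alpha G-F=\lim_{h\downarrow0}h^{-1}(P_hG-G)\quad\text{boundedly and pointwise.}
\end{equation}

Let $\mathcal V(x)$ be the set of those $\pi=\{I,J\}$ for which $I\cup J$ is a cluster of $x$. Write $x+z\one_I$ for the configuration in which the particles of $I$ have been displaced by $z\in\R^d$. We shall prove that for $G\in\mathcal D$ and $\pi\in\mathcal V(x)$ the fractional gradient
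\[
\nabla_\pi G(x)=\lim_{z\to0}|z|^{-\lambda}\bigl(G(x+z\one_I)-G(x)\bigr)
\]
exists, and is unchanged if $I$ is replaced by $J$. With $\theta(\pi)=\theta(|I|:|J|)$, define
\[
\mathcal A^\theta G=\mathcal A^0G+VG,\qquad VG(x)=\sum_{\pi\in\mathcal V(x)}\theta(\pi)\nabla_\pi G(x).
\]
A \emph{family of sticky particles} with parameters $\theta(k:l)$ is a continuous process $X$ in $E_N$ such that
\[
G(X(t))-\int_0^t\mathcal A^\theta G(X(s))\,ds\quad\text{is a martingale for each }G\in\mathcal D.
\]
The proof of Theorem \ref{main} shows that such a process exists, is unique in law given its starting point, and is Markov. These processes are consistent as $N$ varies, since their approximations are. For $N=2$ we recover Feller's sticky boundary condition $\mathcal A^\theta G(0)=\theta\nabla_\pi G(0)$.

\section{Heuristic derivation of the splitting rates}

This section is not used in the proofs. We measure lengths in units of $\ell$.

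Below the viscous scale the flow is almost linear, and it tends to contract. A cluster of particles is therefore usually a cloud of size $\epsilon$, which is Gaussian given the velocity field. At a rate of order $\epsilon^p$ the flow stretches the cloud to unit size. It does so in one direction only, so the particles then lie along a thin needle, at positions proportional to $g_1,\dots,g_N$.

From then on the diffusivity is irrelevant. Usually the needle collapses again, but with probability of order $\ell^\lambda$ it reaches the macroscopic size $1/\ell$. When it does, the particles have regrouped into exactly two clusters, and $\mu_\pi$ measures the chance that these are $I$ and $J$. There are $\ell^{\xi-2}$ units of viscous time in one unit of macroscopic time. This accounts for \eqref{tune} and \eqref{rates}.

On the line the needle can only break at a point. In higher dimensions it folds, and distant parts of it may end up in the same cluster. Folding is a nonlinear effect that takes place at the viscous scale, and it is the source of Theorem \ref{nonuni}.

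\section{Proof of main result}

We regard the sticky motion as a perturbation of the coalescing one. For sticky Brownian motions a pathwise version of this point of view underlies \cite{sss}. The uniqueness argument is a resolvent perturbation of the kind used in \cite{sv}. We rely on the lemmas of Section 4, which do not depend on this section.

Put $S_\ell(r)=\ell^\lambda S(r/\ell)$ and $S_0(r)=r^\lambda$. Let $\mu^\ell_\pi$ be defined as in \eqref{mu}, but using $S_\ell$ and the motion with viscous scale $\ell\ge0$ and $\kappa=0$. Thus $\mu_\pi^\ell(x)=\ell^\lambda\mu_\pi(x/\ell)$ for $\ell>0$. The function
\[
\beta^\ell(x)=\sum_{i<j<k}S_\ell\bigl(\min\{|x_i-x_j|,|x_i-x_k|,|x_j-x_k|\}\bigr)
\]
measures how far $x$ is from being \emph{binary}, that is, from having at most two clusters. For $u\in(\R^d)^N$ we write $|u|=\max|u_i|$. The constants $c$ and $C$ may change from line to line, and until Section 5 they may depend on $N$.

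The first step is to describe the test functions near a cell.

\begin{proposition}\label{expand}
Let $G=\mathcal R_\alpha F$ with $F\in\mathcal C$. Then
\begin{equation}\label{holder}
|G(x)-G(x')|\le C\alpha^{b-1}\|F\|_\infty\sum_i|x_i-x_i'|^\lambda .
\end{equation}
The gradients $\nabla_\pi G$ exist and are continuous on each cell. As $y'\to y$ within the cell of $y$, and $u\to0$,
\begin{equation}\label{expansion}
G(y'+u)-G(y')=\sum_{\pi\in\mathcal V(y)}\nabla_\pi G(y)\,\mu^0_\pi(u)+o(|u|^\lambda).
\end{equation}
\end{proposition}

\begin{proof}
We repeatedly run a single coalescing motion that contains the particles of several configurations. Doing this for $x$ and $x'$, and using $\PP(X_i(t)\ne X_i'(t))\le C|x_i-x_i'|^\lambda t^{-b}$ from Lemma \ref{coal}, gives \eqref{holder}.

From now on constants may depend on $G$ and $y$, and $\omega(\delta)$ denotes a quantity that tends to $0$ with $\delta$. Let $\varsigma$ be the first time at which the difference between some two particles has changed by $\delta$. Until then these differences are martingales whose brackets have bounded rates. So, for any stopping time $\tau$,
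\begin{equation}\label{stop}
\PP(\varsigma\le\tau)\le C\delta^{-2}\E[\tau],\qquad |\E[G(X(\tau))]-G(X(0))|\le C\,\E[\tau].
\end{equation}
If $Z$ is the separation of two particles, started from $z$, then $\tau_\rho$ denotes the exit time of $|Z|$ from $(0,\rho)$. By Lemma \ref{coal}, $\E[\tau_\rho]\le C|z|^\lambda\rho^{2-\xi-\lambda}$.

\emph{Step 1: distinct clusters decouple.} Suppose $y_i\ne y_j$. We claim that, as $(x,z,z')\to(y,0,0)$,
\begin{equation}\label{double}
G(x+z\one_i+z'\one_j)-G(x+z\one_i)-G(x+z'\one_j)+G(x)=o(|z|^\lambda).
\end{equation}
Start particles from $x_1,\dots,x_N$, $x_i+z$ and $x_j+z'$, and let $Z$ and $Z'$ be the separations that start from $z$ and $z'$. Take $\delta=|y_i-y_j|/4$ and $\rho<\delta/2$. Let $\tau$ be the minimum of $\tau_\rho$, $\varsigma$, $1$ and the time at which $|Z'|$ reaches $\rho$.

Before $\tau$ the covariation rate of $Z$ and $Z'$ is a second difference of $D_0$ in a region where $D_0$ is smooth, so it is $O(|Z||Z'|)$. Since $|Z|^\lambda$ and $|Z'|^\lambda$ are martingales, It\^o's formula gives
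\[
\E\bigl[|Z(\tau)|^\lambda|Z'(\tau)|^\lambda\bigr]\le C|z|^\lambda|z'|^\lambda .
\]
By \eqref{holder} the double difference at time $\tau$ is at most $C\min(|Z|,|Z'|)^\lambda$. Unless $\tau=\varsigma\wedge1$, this is at most $C\rho^{-\lambda}|Z|^\lambda|Z'|^\lambda$. So, by \eqref{stop}, the left side of \eqref{double} is bounded in modulus by
\[
C|z|^\lambda\bigl(\rho^{2-\xi-\lambda}+\rho^{-\lambda}|z'|^\lambda\bigr).
\]
Letting $z'\to0$ and then $\rho\to0$ proves the claim.

\emph{Step 2: the gradients exist.} Let $I$ be a non-empty subset of a cluster $\Lambda$ of $y$, and put $\Delta_I(y',z)=G(y'+z\one_I)-G(y')$. If $y'$ is in the cell of $y$, we may translate it so that it agrees with $y$ on $\Lambda$. Moving one particle at a time and using \eqref{double}, we get
\[
|\Delta_I(y',z)-\Delta_I(y,z)|\le\omega(\delta)|z|^\lambda
\]
whenever $z$ and $y'-y$ are $O(\delta)$.

Run the motions from $y'$ and from $y'+z\one_I$ together. They have the form $Y$ and $Y+Z\one_I$. Stop at $\tau_\rho$, with $\rho<\delta/2$. By \eqref{stop} and the last display,
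\[
\frac{\Delta_I(y',z)}{|z|^\lambda}=\rho^{-\lambda}\,\E\bigl[\Delta_I(y,Z(\tau_\rho))\bigm||Z(\tau_\rho)|=\rho\bigr]+O\bigl(\omega(\delta)+\delta^{-2}\rho^{2-\xi-\lambda}\bigr).
\]
The process $Z$ is a skew product. Its direction is a spherical Brownian motion, independent of $|Z|$, run with a clock proportional to $\langle\log|Z|\rangle$. Conditionally on $|Z|$ reaching $\rho$, the value of this clock at $\tau_\rho$ tends to infinity in probability as $z\to0$. The conditional expectation therefore converges to the average of $\Delta_I(y,\cdot)$ over the sphere of radius $\rho$.

Letting $\rho\to0$ and then $\delta\to0$, we see that $|z|^{-\lambda}\Delta_I(y',z)$ has a limit as $(y',z)\to(y,0)$. Being a joint limit, it is continuous on the cell. For $I=\Lambda$ it vanishes, because $\Delta_\Lambda(y',z)=-\Delta_\Lambda(y'+z\one_\Lambda,-z)$. If $J=\Lambda\setminus I$ is non-empty, then
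\[
\Delta_I(y',z)=\Delta_J(y'+z\one_\Lambda,-z)+\Delta_\Lambda(y',z),
\]
so the limits for $I$ and $J$ agree.

\emph{Step 3: general displacements.} By \eqref{double} it is enough to prove \eqref{expansion} for $u$ supported on one cluster $\Lambda$. Let $\mathcal E(y',u)$ be the error in \eqref{expansion}, and let $\beta^0(u)$ refer to the particles of $\Lambda$ only. If $u$ takes at most two values on $\Lambda$, then $\mathcal E=o(|u|^\lambda)$ by Step 2. In general we compare $u$ with the binary configuration provided by Lemma \ref{binary}(i). For $u$ and $y'-y$ of order $\delta$ this gives
\[
|\mathcal E(y',u)|\le\omega(\delta)|u|^\lambda+C\beta^0(u).
\]

Run the motions $Y$ and $Y+U$ from $y'$ and $y'+u$. Fix $t>0$, and let $\tau$ be the minimum of $t$, $\varsigma$ and the time at which $U$ vanishes. Then $\E[\tau]\le Ct^{1-b}|u|^\lambda$, and each $\mu_\pi^0(U)$ is a martingale. By \eqref{stop},
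\[
|\mathcal E(y',u)|\le C\bigl(\omega(\delta)+\delta^{-2}t^{1-b}\bigr)|u|^\lambda+CP_t\beta^0(u).
\]
The last term is $o(|u|^\lambda)$ by Lemma \ref{binary}(ii). Let $u\to0$, then $t\to0$, and then $\delta\to0$.
\end{proof}

The second step takes place at the viscous scale.

\begin{proposition}\label{flux}
Let $X$ have viscous scale $1$ and diffusivity $\epsilon^2/2$, with all particles started from the same point. If $\epsilon\to0$, $T\to\infty$ and $\epsilon^pT^{1-b}\to0$, then
\[
\frac{\E[\mu_\pi(X(T))]}{\chi\,\epsilon^pT}\to\frac{\E[c_\pi(g)]}{\E[|g_1-g_2|^p]}.
\]
\end{proposition}

\begin{proof}
Fix an integer $M\ge1$ and put $w(x)=\E_x[\mu_\pi(X(M))]-\mu_\pi(x)$. We use two couplings.

First, let $Y$ be the viscous motion from $x$, driven by the same $W$ as $X$. Then $\mu_\pi(Y)$ is a martingale, and $X_i-Y_i$ is a separation with half the diffusivity, started from $0$. By \eqref{lip} and Lemma \ref{pairs}, $|w(x)|\le C\epsilon^pM$. The same bound holds for time intervals shorter than $M$.

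Second, run $X$ from $x$ and from $0$ with the same $W$ and the same $B_i$. Corresponding particles then have a separation with no diffusivity, so $|w(x)-w(0)|\le CS(\diam x)$.

Divide $[0,T]$ into intervals of length $M$. At the start of each one, use Lemma \ref{pairs} to bound the probability that $\diam X>K\epsilon$. For $K\ge1$ and $T\ge M$ we obtain
\begin{equation}\label{windows}
\Bigl|\frac{\E[\mu_\pi(X(T))]}{\epsilon^pT}-\frac{w(0)}{\epsilon^pM}\Bigr|\le C\Bigl(\frac{K^p}{M}+K^{-p}+\epsilon^pT^{1-b}+\frac MT\Bigr).
\end{equation}

Now start the particles from the origin and let $\epsilon\to0$. By Gronwall's lemma $\epsilon^{-1}X_i(M)$ converges in $L^2$ to $\Upsilon_i(M)$, the solution of the linear equation in Lemma \ref{linear}. Given $W$, the $\Upsilon_i(M)$ are independent centred Gaussian vectors with a common covariance. So $\Upsilon_i(M)=\sigma_1g_ie_1+\Upsilon_i^\perp$, where $e_1$ is the principal axis, $g$ is independent of $W$, and $\E[|\Upsilon_i^\perp|^p]\le C\E[\sigma_2^p]\le C\sqrt M$.

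By \eqref{lip}, the functions $\epsilon^{-p}\mu_\pi(\epsilon\,\cdot)$ are $p$-H\"older, uniformly in $\epsilon$. Lemma \ref{needle} and dominated convergence therefore give
\[
\limsup_{\epsilon\to0}\bigl|\epsilon^{-p}w(0)-c_1\E[\sigma_1^p]\,\E[c_\pi(g)]\bigr|\le C\sqrt M .
\]
In the same way $\E[|\Upsilon_1(M)-\Upsilon_2(M)|^p]=\E[\sigma_1^p]\,\E[|g_1-g_2|^p]+O(\sqrt M)$, and by Lemma \ref{linear} the left side is asymptotic to $\chi M/c_1$. We finish by letting $M\to\infty$ and then $K\to\infty$ in \eqref{windows}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove uniqueness for the martingale problem. By Proposition \ref{expand}, $V\mathcal R_\alpha$ maps $\mathcal C$ to itself, with norm at most $C\alpha^{b-1}$. Since $b<1$, this is less than $1$ for large $\alpha$. Given a bounded continuous $F_0$, we can then solve $F-V\mathcal R_\alpha F=F_0$ in $\mathcal C$, and $G=\mathcal R_\alpha F$ satisfies $(\alpha-\mathcal A^\theta)G=F_0$. Hence any solution of the martingale problem has
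\[
\E\int_0^\infty e^{-\alpha t}F_0(X(t))\,dt=\E[G(X(0))].
\]
So the initial law determines the one-dimensional distributions. Uniqueness in law and the Markov property follow from \cite[Theorem 4.4.2]{ek}.

Take a sequence $\ell\to0$ satisfying \eqref{tune}, and note that $\epsilon\to0$ and $\kappa\to0$ along it. Since $|D_\ell(z)|\le C|z|^\xi$, the separations have moments of all orders that are bounded uniformly in $\ell$. For bounded starting points and times, their increments over a time $h$ have fourth moments $O(h^2)$. In particular the laws are tight, and it remains to show that every limit point solves the martingale problem.

Let $P_t^\ell$ be the semigroup of the motion with parameters $\ell$ and $\kappa(\ell)$. Fix $G\in\mathcal D$ and put
\[
e_h(x)=\limsup_{\ell\to0}\bigl|P^\ell_hG(x)-P_hG(x)-hVG(x)\bigr| .
\]
This is unchanged if $P_h^\ell G$ is evaluated at points $x^\ell\to x$. To see this, drive the motions from $x^\ell$ and $x$ by the same $W$ and $B_i$, and use \eqref{holder} together with $r^\lambda\le C(S_\ell(r)+\ell^\lambda)$. We claim that
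\begin{equation}\label{claim}
\sup_xe_h(x)\le Ch,\qquad\text{and}\qquad e_h(x)=o(h)\ \text{ as }h\to0\text{, for each }x .
\end{equation}

Start $X$ from $x$. Let $Y$ start from $x$ and be driven by the same $W$, but with no diffusivity, and put $U=X-Y$. Lemma \ref{coal} gives $\E[G(Y(h))]\to P_hG(x)$. After rescaling, Lemma \ref{pairs} and \eqref{tune} give
\begin{equation}\label{Ubound}
\limsup_{\ell\to0}\E[|U(h)|^\lambda]\le Ch .
\end{equation}
With \eqref{holder}, this proves the first part of \eqref{claim}, and also the second part when $\theta=0$.

Suppose that $\theta>0$. The flow is smooth, so $Y(h)$ lies in the cell of $x$, and we may apply \eqref{expansion} with $y'=Y(h)$ and $u=U(h)$. If $Y(h)-x$ and $U(h)$ are both smaller than $\delta$, the error is at most $\omega(\delta)|U(h)|^\lambda$. It is always at most $C|U(h)|^\lambda$, so by the fourth moment bound the complementary event contributes at most $C_\delta h^2$. For $\pi\in\mathcal V(x)$ we have $\mu_\pi^0(U)=\mu_\pi^0(X)$. Using \eqref{Ubound}, we conclude that
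\[
\limsup_{\ell\to0}\Bigl|P_h^\ell G(x)-P_hG(x)-\sum_{\pi\in\mathcal V(x)}\nabla_\pi G(x)\,\E[\mu_\pi^0(X(h))]\Bigr|=o(h).
\]
By Lemma \ref{binary}(iii) we may replace $\mu^0_\pi$ by $\mu_\pi^\ell$ here. The particles that appear in $\pi$ all start from the same point, so we can rescale and apply Proposition \ref{flux} with $T=h\ell^{\xi-2}$. As $\epsilon^pT^{1-b}\to\theta h^{1-b}/\chi$, this gives
\begin{equation}\label{identify}
\limsup_{\ell\to0}\bigl|\E[\mu^0_\pi(X(h))]-\theta(\pi)h\bigr|=o(h),
\end{equation}
and \eqref{claim} is proved.

Finally let $X$ be a limit point, let $t_1<t_2$, and let $\Phi$ be a continuous functional of the path up to time $t_1$ with $|\Phi|\le1$. For $s\ge t_1$, the Markov property of the approximations, Skorokhod's representation and Fatou's lemma give
\[
\bigl|\E\bigl[\Phi\,\{G(X(s+h))-P_hG(X(s))-hVG(X(s))\}\bigr]\bigr|\le\E[e_h(X(s))].
\]
Divide by $h$, integrate over $s\in[t_1,t_2]$ and let $h\to0$. By \eqref{A0}, \eqref{claim} and dominated convergence,
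\[
\E\Bigl[\Phi\Bigl\{G(X(t_2))-G(X(t_1))-\int_{t_1}^{t_2}\mathcal A^\theta G(X(s))\,ds\Bigr\}\Bigr]=0 .\qedhere
\]
\end{proof}

\section{Some lemmas}

Throughout, $Z$ denotes the separation of two particles, started from $z$. Suppose that $\kappa=0$. For $q\ge2$, It\^o's formula and $|D_\ell(z)|\le C|z|^\xi$ show that $\E[|Z|^q]$ has derivative at most $Cq^2\,\E[|Z|^{q-2+\xi}]$. Hence
\begin{equation}\label{moments}
\|Z(t)\|_{L^q}^{2-\xi}\le|z|^{2-\xi}+Cqt .
\end{equation}
For $\ell>0$ it follows that $S_\ell(|Z|)$ is a martingale. It tends to $0$ almost surely, since $|Z|$ is a regular diffusion on $(0,\infty)$ and cannot converge to an interior point. Also, $S_\ell(|x-y|)$ is a metric, because $S_\ell$ is concave.

\begin{lemma}\label{coal}
The coalescing motion exists and is unique in law. It is the limit of the motions with $\kappa=0$ as $\ell\to0$, for any convergent starting points. For this motion $|Z|^\lambda$ is a martingale, and the exit time $\tau_\rho$ of $|Z|$ from $(0,\rho)$ satisfies
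\[
\E[\tau_\rho]\le C|z|^\lambda\rho^{2-\xi-\lambda}.
\]
Moreover $\PP(Z(t)\ne0)\le C|z|^\lambda t^{-b}$.
\end{lemma}

\begin{proof}
On each cell the coefficients are smooth. They are also elliptic. Indeed, take distinct points $x_j$ and vectors $v_j$ that sum to zero and are not all zero, and put $\hat v(k)=\sum v_je^{ik\cdot x_j}$. Then
\[
-\sum_{i,j}v_i^TD_0(x_i-x_j)v_j\ge\wp\int|\hat k\cdot\hat v(k)|^2|k|^{-d-\xi}dk>0 .
\]
So the law is determined up to the first collision. After that the motion continues in a smaller cell, and uniqueness follows by induction on the number of clusters.

The motions with $\kappa=0$ are tight as $\ell\to0$, and $D_\ell\to D_0$ uniformly. Any limit point therefore solves the martingale problem for \eqref{gen} with $\ell=\kappa=0$. Since $S_\ell\to S_0$, in the limit each $|Z|^\lambda$ is a non-negative martingale, and so it is absorbed at $0$. Thus the limit point is the coalescing motion.

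For $r>0$ the radial generator maps $r^{2-\xi}$ to a constant, which is positive because $\lambda<2-\xi$. So $\E[\tau_\rho]\le C\rho^{2-\xi}\,\PP(|Z(\tau_\rho)|=\rho)$, and this probability is $(|z|/\rho)^\lambda$. The last bound follows by taking $\rho=t^{1/(2-\xi)}$.
\end{proof}

Write $s^\ell_\pi(x)=\min_{i\in I,j\in J}S_\ell(|x_i-x_j|)$. When $\kappa=0$, the process $s_\pi^\ell(X)$ is a minimum of martingales, and hence a supermartingale. So the limit defining $\mu_\pi^\ell$ exists and is a decreasing one, and $\mu_\pi^\ell(X)$ is a martingale. Running two configurations in the same flow shows that
\begin{equation}\label{lip}
|\mu^\ell_\pi(x)-\mu^\ell_\pi(x')|\le\sum_iS_\ell(|x_i-x_i'|).
\end{equation}
Binary configurations remain binary, so $\mu^\ell_\pi=s^\ell_\pi$ on them. The next lemma says that clusters split into two pieces only.

\begin{lemma}\label{binary}
Let $\kappa=0$.
\begin{enumerate}
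\item[(i)] For each $x$ there is a binary $\bar x$, made up of points of $x$, with $S_\ell(|x_i-\bar x_i|)\le\beta^\ell(x)$ for all $i$.
\item[(ii)] For every $\ell\ge0$, $\E_x[\beta^\ell(X(t))]$ decreases to $0$ as $t\to\infty$, locally uniformly in $x$. For fixed $t>0$, $P_t\beta^0(u)=o(|u|^\lambda)$ as $u\to0$.
\item[(iii)] As $\ell\to0$, $\mu_\pi^\ell\to\mu_\pi^0$ locally uniformly. Also $\mu^\ell_\pi(x)\le C(\diam x)^\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take two points at maximal distance and move every other point to the nearer of them.

For (ii) we may take $N=3$. As above, $\E_x[\beta^\ell(X(t))]$ decreases to a continuous function $\mu_*^\ell(x)$ for which $\mu^\ell_*(X)$ is a martingale. Put $\Sigma^\ell(x)=\sum_{i<j}S_\ell(|x_i-x_j|)$.

Consider first $\ell=0$. By scaling $\mu^0_*/\Sigma^0$ is homogeneous of degree zero, and it vanishes when exactly two points coincide. Suppose that its maximum $a$ is positive. The maximum is then attained at a triple of distinct points. Started there, $(a\Sigma^0-\mu_*^0)(X)$ is a non-negative martingale with initial value zero, so it remains zero. But the set of triples of distinct points is connected, and the generator is elliptic on it. With positive probability the motion therefore comes close to a configuration with exactly two clusters, where $a\Sigma^0-\mu^0_*>0$. This contradiction shows that $\mu^0_*=0$.

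Dini's theorem gives local uniformity. The estimate for small $u$ then follows from
\[
P_t\beta^0(u)=|u|^\lambda P_{t|u|^{\xi-2}}\beta^0(u/|u|).
\]

Next, by Lemma \ref{coal}, $\mu_*^\ell(x)\le\E_x[\beta^\ell(X(t))]\to P_t\beta^0(x)$ locally uniformly as $\ell\to0$. So $\mu^\ell_*\to0$ locally uniformly, which after rescaling says that $\mu^1_*=o(\Sigma^1)$ at infinity. For any $\delta>0$ we thus have $\mu^1_*\le\delta\Sigma^1+C_\delta\min(\Sigma^1,1)$. Take expectations along the viscous motion and let $t\to\infty$. This gives $\mu_*^1\le\delta\Sigma^1$. Hence $\mu_*^1=0$, and by scaling $\mu^\ell_*=0$ for all $\ell>0$.

For (iii), part (i) and \eqref{lip} give $|\mu^\ell_\pi-s^\ell_\pi|\le C\beta^\ell$. So
\[
\bigl|\mu_\pi^\ell(x)-\E_x[s^\ell_\pi(X(t))]\bigr|\le C\,\E_x[\beta^\ell(X(t))].
\]
Let $\ell\to0$ and then $t\to\infty$. The final bound holds because $S_\ell(r)\le Cr^\lambda$.
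\end{proof}

Let $\phi_t$ be the flow of diffeomorphisms generated by $W$ when $\ell=1$; see \cite[Chapter 4]{ku}. It fixes the origin, and $A_t=\nabla\phi_t(0)$ solves $dA=\nabla W(dt,0)A$. This is an isotropic linear flow of the kind studied in \cite{bh,lj}. By the expansions of $D_L$ and $D_T$ at the origin, $\log|A_te|$ is a Brownian motion with drift $-c_0p$ and variance $2c_0$. In particular $\E[|A_te|^p]=1$. The next proof is an instance of Goldie's implicit renewal method \cite{go}.

\begin{lemma}\label{needle}
The limit $c_\pi(u)$ in \eqref{mu} exists. It is invariant under translations of $u$, homogeneous of degree $p$, and at most $(\max u-\min u)^p$.
\end{lemma}

\begin{proof}
The function $k(s)=\mu_\pi(e^sue)/(c_1e^{ps})$ is bounded and continuous. By Gronwall's lemma $\|\phi_1(x)-A_1x\|_{L^2}\le C|x|^2$. The martingale property, \eqref{lip} and the concavity of $S$ then give, for $s\le0$,
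\[
\mu_\pi(e^sue)=\E[\mu_\pi(e^suA_1e)]+O(e^{2ps}).
\]
By rotation invariance this says that $k(s)=\E[k(s+\eta)]+O(e^{ps})$, where $\eta$ has the law of $\log|A_1e|$ tilted by $|A_1e|^p$. Thus $\eta$ is Gaussian, with mean $c_0p>0$ and variance $2c_0$.

Run the random walk with steps distributed as $\eta$ from $s$, until it first exceeds a level $s_1<0$. Its expected number of visits to any unit interval is bounded, so the accumulated error is $O(e^{ps_1})$. By the renewal theorem the overshoot converges in law as $s\to-\infty$. The limiting law $\varpi$ depends only on $c_0$ and $p$, and it has exponential moments of all orders. Hence every limit point of $k$ at $-\infty$ equals
\begin{equation}\label{renewal}
\int k(s_1+v)\,\varpi(dv)+O(e^{ps_1}).
\end{equation}
As $s_1$ is arbitrary, the limit exists. Its other properties follow from $S(r)\sim c_1r^p$.
\end{proof}

\begin{lemma}\label{pairs}
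Let $\ell=1$, $2\kappa=\epsilon^2\le1$ and $z=0$. For any stopping time $\tau\le T$,
\[
\E[S(|Z(\tau)|)]\le C\epsilon^p(1+T).
\]
If $K,T\ge1$ and $t\le T$, then $\PP(|Z(t)|>K\epsilon)\le C(K^{-p}+\epsilon^pT^{1-b})$.
\end{lemma}

\begin{proof}
Modify $S(|z|)$ on the ball of radius $\epsilon$ so that it becomes $C^2$, with size $O(\epsilon^p)$ and second derivatives $O(\epsilon^{p-2})$ there. The generator of $Z$ maps this function to one that is $O(\epsilon^p)$ everywhere, since outside the ball only the term $\epsilon^2\nabla^2$ contributes. This proves the first bound.

Put $R=2T^{1/(2-\xi)}$. By the first bound, $|Z|$ reaches $R$ before time $T$ with probability at most $C\epsilon^pT^{1-b}$. Until then it agrees with the diffusion \eqref{radial} reflected at $R$. Started from $0$, that diffusion is stochastically dominated by its stationary law, which is the normalized speed measure.

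On $[\epsilon,\infty)$ the speed density of \eqref{radial} is comparable to $m$, uniformly in $\epsilon$, because $\int_\epsilon^\infty\epsilon^2(rD_L(r))^{-1}dr\le C$. So the speed measure gives mass at least $c\epsilon^{-p}$ to $(\epsilon,2\epsilon)$, and mass at most $C((K\epsilon)^{-p}+T^{1-b})$ to $(K\epsilon,R)$.
\end{proof}

\begin{lemma}\label{linear}
Let $\ell=1$, and let $d\Upsilon_i=\nabla W(dt,0)\Upsilon_i+dB_i$ with $\Upsilon_i(0)=0$. For an integer $M\ge1$, let $\sigma_1^2\ge\sigma_2^2\ge\cdots$ be the eigenvalues of the covariance of $\Upsilon_i(M)$ given $W$. Then, as $M\to\infty$,
\[
M^{-1}\E[|\Upsilon_1(M)-\Upsilon_2(M)|^p]\to\chi/c_1,\qquad \E[\sigma_2^p]\le C\sqrt M .
\]
\end{lemma}

\begin{proof}
The diffusion $|\Upsilon_1-\Upsilon_2|$ has generator
\[
\mathcal L=(1+c_0r^2)\frac{d^2}{dr^2}+\frac{(1-p)c_0r^2+d-1}{r}\frac d{dr}.
\]
Its scale density is $r^{1-d}(1+c_0r^2)^{(d-2+p)/2}$. Its speed density is $r^{d-1}(1+c_0r^2)^{-(d+p)/2}$, which has total mass $\frac12c_0^{-d/2}{\rm B}(d/2,p/2)$. Let $\psi$ be smooth, zero near $0$, and equal to $r^p$ for large $r$. Then $\mathcal L\psi$ is bounded. Its integral against the speed measure is the limit at infinity of $\psi'$ divided by the scale density, namely $pc_0^{-(d-2+p)/2}$. The first claim now follows from the ergodic theorem.

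For the second, let $e_1$ and $e_2$ be the first two coordinate vectors. The process $|A_te_1|^{p/2}|A_te_2|^{p/2}$ is the geometric mean of two martingales, and hence a supermartingale. Its drift at time $0$ is strictly negative, because $\partial_1W_1-\partial_2W_2$ has variance at least
\[
\wp\int(k_1^2-k_2^2)^2f(|k|)|k|^{-2-d-\xi}dk>0
\]
per unit time. So $\varrho=\E[|A_1e_1\wedge A_1e_2|^{p/2}]<1$. By isotropy, $\E[|A_1v\wedge A_1v'|^{p/2}]=\varrho|v\wedge v'|^{p/2}$ for all $v$ and $v'$.

We have $\Upsilon_i(M+1)=A\Upsilon_i(M)+\eta_i$, where $A$ is a copy of $A_1$, and $(A,\eta_1,\eta_2)$ is independent of the past and has all moments. Hence $\E[|\Upsilon_i(M)|^p]\le CM$, and $a_M=\E[|\Upsilon_1(M)\wedge\Upsilon_2(M)|^{p/2}]$ satisfies
\[
a_{M+1}\le\varrho\,a_M+C\sqrt M .
\]
Therefore $\E[\sigma_2^p]\le\E[(\sigma_1\sigma_2)^{p/2}]\le Ca_M\le C\sqrt M$.
\end{proof}

\section{The splitting measure and the viscous cutoff}

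In this section $X$ is the viscous motion, and constants do not depend on $N$ unless we say so.

Suppose that a function vanishes on binary configurations and satisfies a bound like \eqref{lip}. By Lemma \ref{binary} its expectation along $X$ then tends to $0$. Applying this to $s^1_{\{I,J\}}-s^1_{\{I\cup\{i\},J\}}-s^1_{\{I,J\cup\{i\}\}}$, for a new label $i$, we obtain
\[
\theta(k:l)=\theta(k+1:l)+\theta(k:l+1).
\]
Thus $\theta(1:1)=\theta$ and $\theta(1:2)=\theta/2$ for every cutoff. As for sticky Brownian motions, Hausdorff's moment theorem provides a symmetric splitting measure $\nu$ on $[0,1]$ with
\[
\theta(k:l)=\int_0^1q^{k-1}(1-q)^{l-1}\nu(dq).
\]

We distinguish cutoffs by the total rate at which a cluster of $N$ particles splits. Summing over all $\pi$ that divide $\{1,\dots,N\}$ into two, put
\[
H=\sum_\pi\mu_\pi,\qquad \bar H=\sum_\pi c_\pi,\qquad \Theta_N=\frac{\E[\bar H(g_1,\dots,g_N)]}{\E[|g_1-g_2|^p]} .
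\]
Then $\sum_\pi\theta(\pi)=\theta\,\Theta_N$.

\begin{theorem}\label{growth}
There are positive constants $\gamma$, $c$ and $C$, depending on $d$, $\xi$, $\wp$ and $f$, such that for all large $N$
\[
c(\log N)^{p/2+\gamma}\le\Theta_N\le C(\log N)^{p/2+4b}.
\]
\end{theorem}

For Warren's rates $\Theta_N$ is of order $(\log N)^{1/2}$, which corresponds to $p=1$ and $\gamma=0$. The extra exponent $\gamma$ comes from folding.

The function $\sum_\pi s_\pi^1-S(\diam)$ vanishes on binary configurations, and $S(\diam X)$ is a submartingale. Therefore
\begin{equation}\label{sandwich}
\E_x[S(\diam X(t))]\le H(x)\le\E_x\Bigl[\sum_\pi s^1_\pi(X(t))\Bigr],
\end{equation}
and both bounds converge to $H(x)$ as $t\to\infty$. In particular, adding points cannot decrease $H$.

Give an edge $ij$ the cost $S(|x_i-x_j|)$. Suppose that a forest of total cost $v$ connects every label to some element of a set $Q$. By the triangle inequality and the martingale property of the costs,
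\begin{equation}\label{forest}
H(x)\le H(x_i;\,i\in Q)+v .
\end{equation}

\begin{lemma}\label{upper}
If $N\ge3$, $R\ge1$, and $x$ consists of at most $N$ points with $\diam x\le R$, then $H(x)\le C(\log N)^{4b}R^\lambda$.
\end{lemma}

\begin{proof}
Let $H^*(N,R)$ be the supremum of $H$ over such $x$. By \eqref{forest}, $H^*(N,R)\le NS(R)$. We shall show that, for large $N$ and $R^{2-\xi}\ge\log N$,
\begin{equation}\label{recursion}
H^*(N,R)\le CR^\lambda+H^*\bigl((\log N)^C,R'\bigr),\qquad R'=CR(\log N)^{2/(2-\xi)} .
\end{equation}
This is enough. Start from the diameter $R(\log N)^{1/(2-\xi)}$, apply \eqref{recursion} twice, and then use the trivial bound. The result is $C(\log\log N)^C(\log N)^{3b}R^\lambda$.

We first claim that for $T=T_0R^{2-\xi}$, with $T_0$ a large constant, and for every $z$,
\begin{equation}\label{halve}
\E[S(|Z(T)|\wedge R)]\le\tfrac12S(|z|)+N^{-1}.
\end{equation}
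We may assume that $S(|z|)>1/N$, so that $\log^+(1/|z|)\le C\log N\le CR^{2-\xi}$. Choose $C_1$ such that $S(C_1R)\ge4S(R)$ for all $R\ge1$. The Green function of $|Z|$ with respect to the speed measure is $S(|z|\wedge r)$. Hence
\[
\int_0^\infty\E\bigl[S(|Z(t)|);\,|Z(t)|\le C_1R\bigr]dt=\int_0^{C_1R}S(r)S(|z|\wedge r)\,m(r)\,dr\le CS(|z|)R^{2-\xi}.
\]
Since $S(|Z|\wedge R)$ is a supermartingale, its mean at time $T$ is at most its average over $[0,T]$. That average is at most $(\frac14+C/T_0)S(|z|)$, which proves \eqref{halve}.

Let $Q_0$ consist of a single label. Obtain $Q_j$ from $Q_{j-1}$ by adding the labels of a maximal $R$-separated subset of $X(jT)$. Let $v_j$ be the least cost, at time $jT$, of a forest connecting every label to $Q_j$.

Take an optimal forest at time $jT$ and orient its edges towards $Q_j$. At time $(j+1)T$, redirect each edge longer than $R$ to a point of $Q_{j+1}$ within distance $R$ of its origin. By \eqref{halve}, $\E[v_{j+1}]\le\frac12\E[v_j]+1$. As $v_0\le NS(R)$, for $n=\lceil\log_2N\rceil$ we get $\E[v_n]\le S(R)+2$.

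Put $R^*=\max_{j\le n}\diam X(jT)$ and $q=\log N$. By \eqref{moments} and a union bound, $\|R^*\|_{L^q}\le e^{-3}R'$ provided the constant in $R'$ is large enough. Therefore
\[
\E[NS(R^*);\,R^*>R']\le CR^\lambda .
\]
When $R^*\le R'$, the set $Q_n$ has at most $1+n(CR'/R)^d\le(\log N)^C$ elements. Now \eqref{recursion} follows from $H(x)=\E[H(X(nT))]$ and \eqref{forest}.
\end{proof}

The lower bound comes from following a whole curve. That a connected set can spread faster than any pair of its points is known for isotropic Brownian flows, see \cite{ss}. Here the reason is the strict concavity of $r^\lambda$.

\begin{lemma}\label{lower}
Fix $c',C'>0$. There are $c,\gamma>0$ such that the following holds for all large $N$. Let $\Gamma:[0,1]\to\R^d$ be a smooth curve with $|\Gamma'|\le C'$ and $|\Gamma(1)-\Gamma(0)|\ge c'$. Let $u$ be a finite subset of $[0,1]$ that comes within $N^{-1/4}$ of every point of $[0,1]$. Then $H(\Gamma(u))\ge c(\log N)^\gamma$.
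\end{lemma}

\begin{proof}
A curve of diameter $1$ contains three points with $|x_1-x_3|=1$, $|x_1-x_2|=\frac12$ and $\frac12\le|x_2-x_3|\le1$. Any triple satisfies
\[
2(\diam x)^\lambda\ge\sum_{i<j}|x_i-x_j|^\lambda-\beta^0(x).
\]
Run the coalescing motion from the three points above. Lemma \ref{binary}(ii) then gives
\[
\E[(\diam X(T))^\lambda]\ge\tfrac12+2^{-\lambda}-o(1)\quad\text{as }T\to\infty,
\]
uniformly over such triples. Note that $\frac12+2^{-\lambda}>1$. Also $\E[(\diam X(T))^\lambda\wedge1]\le CT^{-b}$. We can therefore fix $T$, and then $K>1$, so that the mean of $((\diam X(T)\wedge K)^\lambda-1)^+$ is bounded below by a constant greater than $1$.

By Lemma \ref{coal} this estimate carries over to the viscous flow on large scales. So there are $R_0\ge1$ and $a>1$ with the following property. If a curve has diameter $R\ge R_0$, and its image after time $TR^{2-\xi}$ has diameter $\tilde R$, then
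\[
\E\bigl[(\tilde R\wedge KR)^\lambda;\,\tilde R\ge R\bigr]\ge aR^\lambda .
\]

With probability bounded below, the endpoints of $\phi_1\Gamma$ are at least $R_0$ apart. In that case keep a subcurve of diameter $R_0$ and iterate the last estimate. At each step we stop if $\tilde R<R$, and otherwise we keep a subcurve of diameter $\tilde R\wedge KR$. The first $j$ steps take a time at most $CK^{j(2-\xi)}$. Since $S(\diam\phi_t\Gamma)$ is a submartingale, its mean is at least $ca^j$ at all later times. Thus, for some $\gamma>0$ and all large $t$,
\[
\E[S(\diam\phi_t\Gamma)]\ge ct^\gamma .
\]

Finally, by the Cauchy--Schwarz inequality,
\[
\diam\phi_t\Gamma\le\diam\phi_t\Gamma(u)+2N^{-1/8}\|(\phi_t\Gamma)'\|_{L^2[0,1]} .
\]
The norm on the right has mean at most $C'e^{Ct}$. Take $t$ to be a small multiple of $\log N$, and apply \eqref{sandwich}.
\end{proof}

To pass from $H$ to $\bar H$ we need to follow a small needle until it reaches the viscous scale, with bounds that do not depend on the number of particles on it.

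\begin{lemma}\label{stretch}
For each small $r$ there is a stopping time $\tau\le\infty$ such that the curve $\Gamma(s)=\phi_\tau(rse)$, $s\in[0,1]$, and $L=\sup|\Gamma'|$ have the following properties.
\begin{enumerate}
\item[(i)] $H(rue)=\E[H(\Gamma(u));\,\tau<\infty]$ for every finite subset $u$ of $[0,1]$.
\item[(ii)] $\E[1+L^{2p};\,\tau<\infty]\le Cr^p$.
\item[(iii)] $\PP(\tau<\infty,\ L\le C,\ |\Gamma(1)|\ge c)\ge cr^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\E[|A_te|^{p/2}]\to0$, there is a $t_0$ with $\PP(\|A_{t_0}\|\le\frac12)>0$. We count time in steps of length $t_0$. Let $\Gamma_n$ be the image of the needle after $n$ steps, and put $L_n=\sup|\Gamma_n'|$. Let $A_{j,n}$ be the derivative at the origin of the flow from step $j$ to step $n$.

Let $\Xi_n\ge1$ be a bound for the first two derivatives, on the unit ball, of the flow from step $n$ to step $n+1$. We can take the $\Xi_n$ to be independent and identically distributed, with all moments finite \cite[Section 4.6]{ku}. As $\Gamma_n(0)=0$, whenever $L_n\le1$ we have
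\begin{equation}\label{onestep}
|\Gamma_{n+1}'(s)-A_{n,n+1}\Gamma_n'(s)|\le\Xi_nL_n^2 .
\end{equation}

For a matrix $A$, let $[A]$ be the average of $|Ae|^p$ over unit vectors $e$. It is comparable to $\|A\|^p$. Define
\[
M_n=r^p[A_{0,n}]+\sum_{j<n}(\Xi_jL_j^2)^p[A_{j+1,n}],\qquad \tau=\inf\{n:M_n>\delta\}.
\]
Iterating \eqref{onestep} shows that $L_n^p\le CM_n$ for $n\le\tau$, provided $\delta$ is small.

For $n<\tau$ we have $M_{n+1}=Y_nM_n+(\Xi_nL_n^2)^p$. Here $Y_n$ is the average of $|A_{n,n+1}e|^p$ under a probability measure on the sphere that is determined by the past. So $Y_n$ has conditional mean $1$. By the choice of $t_0$ its conditional variance is bounded below. Writing $\E_n$ for conditional expectation given the first $n$ steps, on $\{n<\tau\}$ we obtain
\[
\E_n[M_{n+1}]\le M_n+CM_n^2,\qquad cM_n^2\le\E_n[M_{n+1}^2-M_n^2]\le CM_n^2,\qquad \E_n[M_{n+1}^3]\le CM_n^3 .
\]
The constants do not depend on $\delta$.

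Put $\Sigma_n=\E[\sum_{j<\tau\wedge n}M_j^2]$, and suppose that $r^p\le\delta$. The first inequality gives $\E[M_{\tau\wedge n}]\le r^p+C\Sigma_n$. For $K>1$ the third gives $\E[M_{\tau\wedge n}^2;\,M_{\tau\wedge n}>K\delta]\le C\Sigma_n/K$. Then, by the second,
\[
c\Sigma_n\le\E[M_{\tau\wedge n}^2]\le K\delta(r^p+C\Sigma_n)+C\Sigma_n/K .
\]
Choosing $K$ large and then $\delta$ small, we get $\Sigma_\infty\le Cr^p$ and $\E[M_\tau^2;\,\tau<\infty]\le Cr^p$. As $M_\tau>\delta$, this proves (ii).

Since $\Sigma_\infty$ is finite, $\E[L_n^p;\,\tau>n]\to0$. So (i) follows by optional stopping.

Taking $u=\{0,1\}$ in (i) gives $\E[S(|\Gamma(1)|);\,\tau<\infty]=S(r)$. By (ii), the events $\{|\Gamma(1)|<c\}$ and $\{L>C\}$ contribute at most half of this when $c$ is small and $C$ is large. Off these events $S(|\Gamma(1)|)\le S(C)$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
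Lemma \ref{upper} and parts (i) and (ii) of Lemma \ref{stretch} give $\bar H(u)\le C(\log N)^{4b}$ for $u\in[0,1]^N$. By homogeneity,
\[
\bar H(g)\le C(\log N)^{4b}(\max g-\min g)^p,
\]
which yields the upper bound.

For the lower bound, take those $g_i$ that lie in $[0,\sqrt{\log N}]$ and rescale this interval to $[0,1]$. Every subinterval of length $N^{-1/4}$ then receives a given point with probability at least $cN^{-3/4}$. So, with probability tending to one, the rescaled points satisfy the hypothesis of Lemma \ref{lower}. On that event, parts (i) and (iii) of Lemma \ref{stretch} and homogeneity give $\bar H(g)\ge c(\log N)^{p/2+\gamma}$.
\end{proof}

We now fix $d$ and $\wp$, and hence $p$, and display the dependence on $\xi$ and $f$. The last ingredient is that a cutoff can imitate a different roughness exponent over a long range of scales.

\begin{lemma}\label{imitate}
Let $\xi$ and $\xi'$ both satisfy \eqref{range}. Given a cutoff $f$, put
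\[
f_n(k)=(1+n^2k^2)^{(\xi-\xi')/2}f(k).
\]
Then $\Theta_N(\xi,f_n)\to\Theta_N(\xi',f)$ as $n\to\infty$, for each $N$.
\end{lemma}

\begin{proof}
Here constants may depend on $N$. The quantity $\bar H$ is unchanged if $D_1$ or $S$ is multiplied by a constant. After multiplication by $n^{\xi'-\xi}$, the spectral density of the model $(\xi,f_n)$ is
\[
(n^{-2}+|k|^2)^{(\xi-\xi')/2}|k|^{-d-\xi}f(|k|).
\]
This converges to $|k|^{-d-\xi'}f(|k|)$. By dominated convergence, all its moments of order at least two converge as well. So the structure functions converge locally uniformly, and their second and fourth derivatives are uniformly bounded.

Normalize so that all the models have the same $c_0$, and $c_1=1$. The scale functions then converge locally uniformly, and by concavity they are bounded by $C(r^p+r)$. The viscous motions converge in law, with bounded moments. For each $t$, both bounds in \eqref{sandwich} therefore converge, and letting $t\to\infty$ shows that $H$ converges pointwise.

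The constant in the error term of \eqref{renewal} is uniform in $n$, the law $\varpi$ is the same for all $n$, and $k(s)\le C(1+e^s)$. Summing \eqref{renewal} over $\pi$, we deduce that $\bar H(u)$ converges for each $u$. Since $\bar H(u)\le C(\max u-\min u)^p$, dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonuni}]
The martingale problems for $N\le3$ depend on the cutoff only through $\theta(1:1)=\theta$ and $\theta(1:2)=\theta/2$. On the other hand, by \eqref{identify} and uniform integrability, the law of the limiting $N$ point motion determines $\theta(\pi)$, and hence $\Theta_N$. It is therefore enough to find $\tilde f$ and $N$ with $\Theta_N(\xi,\tilde f)\ne\Theta_N(\xi,f)$.

As $\xi'$ decreases to $(d-2)/(2\wp-1)$, the exponent $b(\xi')$ tends to $0$, while $p$ does not change. Choose $\xi'<\xi$ with $4b(\xi')<\gamma(\xi,f)$. By Theorem \ref{growth}, $\Theta_N(\xi',f)<\Theta_N(\xi,f)$ for large $N$. Fix such an $N$. By Lemma \ref{imitate} we may take $\tilde f=f_n$ with $n$ large.

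For the last assertion we exchange the roles of the two exponents. Fix any $\xi'$ satisfying \eqref{range}, and let $\xi<\xi'$ be close enough to the lower end of the range that $4b(\xi)<\gamma(\xi',f)$. Then $\Theta_N(\xi,f)<\Theta_N(\xi',f)$ for large $N$, and again we take $\tilde f=f_n$. This time $\xi<\xi'$, so $f_n$ is decreasing whenever $f$ is.
\end{proof}

Theorem \ref{growth} also describes the splitting measure near the ends of $[0,1]$ when $\theta>0$. We have
\[
2\theta\,\Theta_N=\int_0^1\frac{1-q^N-(1-q)^N}{q(1-q)}\,\nu(dq).
\]
The upper bound shows that $\nu([0,q])\le Cq(\log 1/q)^{p/2+4b}$ for small $q$, so $\nu$ has no atoms at $0$ or $1$. The lower bound shows that $\int q^{-1}\nu(dq)=\infty$, as is the case in \cite{w}.

We have not determined the exact exponent of $\log N$ in Theorem \ref{growth}. Nor do we know whether $\tilde f$ in Theorem \ref{nonuni} can be taken to be decreasing throughout the range \eqref{range}.

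\end{document}
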